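\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs, fullpage, hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Ntw}{N^{\textup{tw}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short count of elliptic curves with a 7-isogeny]{A short count of elliptic curves over the rationals \\ with a 7-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the asymptotic formula of Molnar and Voight for the number of elliptic curves over $\Q$ of height at most $X$ with a $7$-isogeny. The proof also lowers the error term to $O(X^{1/9+\epsilon})$.
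\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and setup}

A basic problem in arithmetic statistics is to count the elliptic curves that carry a given level structure, ordered by the size of their coefficients. Each isomorphism class of elliptic curves over $\Q$ contains exactly one \defi{minimal} equation $y^2=x^3+Ax+B$, meaning that $A,B\in\Z$ and no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Its \defi{height} is
\begin{equation}\label{eq:H}
H(A,B):=\max(|4A^3|,|27B^2|).
\end{equation}

Curves with prescribed torsion were counted by Harron--Snowden \cite{HS} and Cullinan--Kenney--Voight \cite{CKV}. For cyclic isogenies, degrees $3$, $4$, and $5$ were treated by Pizzo--Pomerance--Voight \cite{PPV}, Pomerance--Schaefer \cite{PS}, and Arango-Pi\~neros--Han--Padurariu--Park \cite{AHPP}. For other degrees, see Boggess--Sankar \cite{BS}, Phillips \cite{Phillips}, and Molnar \cite{Molnar}. Darda--Han \cite{DH} have matched these counts with the stacky Batyrev--Manin conjecture.

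In degree $7$, the binary forms that parametrize $A$ and $B$ share a quadratic factor. As a result, large parameters can give a curve of small height. Molnar--Voight \cite{MV} overcame this difficulty and proved an asymptotic formula with error $O(X^{3/20+\epsilon})$. They count twist classes using two M\"obius sieves and a separate tail estimate. They then pass to isomorphism classes using analytic continuation, bounds for $\zeta(s)$ on vertical lines, and Landau's Tauberian theorem. By refining that argument, Molnar \cite[Theorem 1.2.1]{Molnar} obtained the error $O(X^{38/291+\epsilon})$.

\subsection{Results}

Let $N(X)$ be the number of isomorphism classes of elliptic curves over $\Q$ of height at most $X$ that admit a $7$-isogeny defined over $\Q$. We give a new proof of the main theorem of Molnar--Voight \cite[Theorem 1.2.2]{MV}, with an error term smaller than both of those above.

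\begin{theorem}\label{thm:main}
There are effectively computable constants $c_1>0$ and $c_2\in\R$ such that, for each $\epsilon>0$ and all $X\geq 1$,
\[
N(X)=c_1X^{1/6}\log X+c_2X^{1/6}+O_\epsilon(X^{1/9+\epsilon}).
\]
\end{theorem}

The constants are those of \cite{MV}; see Remark \ref{rmk:compare}. (The statement cited above also puts $c_2$ in $\R_{>0}$. This is a misprint: the value reported just after it is $c_2\approx-0.164$.)

As in \cite{MV}, we begin with twist classes. Let $\Ntw(X)$ be the number of distinct $j$-invariants among the curves counted by $N(X)$. The next theorem contains \cite[Theorem 1.2.4]{MV}; the exponent in its error term is due to Molnar \cite{Molnar}.

\begin{theorem}\label{thm:twist}
With $\lambda=3\zeta(2)c_1$, for each $\epsilon>0$ and all $X\geq1$,
\[
\Ntw(X)=\lambda X^{1/6}+O_\epsilon(X^{1/12+\epsilon}).
\]
\end{theorem}

Here is the idea. Twist classes correspond to primitive Eisenstein integers $\alpha$, up to sign. Apart from a bounded weight, the sixth root of the least height in the class is a multiplicative function $n(\alpha)$. We compare primitive integers ordered by $n(\alpha)$ with all integers ordered by norm. At a prime $p\neq 3,7$, the two Euler factors agree up to terms in $p^{-2s}$, so the quotient of the two generating series converges absolutely for $\operatorname{Re}s>1/2$. We keep $\alpha$ itself as a formal coefficient in these series. Our count then becomes a linear combination of lattice point counts in rotated and dilated copies of one region, and the errors are absolutely summable. This single comparison replaces both sieves and the tail estimate. Dirichlet's hyperbola method then replaces all of the complex analysis.

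Several ingredients come from Molnar--Voight: counting twist classes first, the twist minimality defect, its relation to cubes dividing the common factor, and the recognition of that factor as a norm form \cite[\S 2]{MV}. They also suggested the hyperbola method, without carrying it out \cite[end of \S 5]{MV}. Factoring a known series out of an Euler product is a classical device. It is used in the work of Batyrev--Tschinkel on tori \cite{BT}, and over the Gaussian integers in \cite{AHPP}, where the shape of the region is handled by a separate equidistribution argument. What we add is to apply it with coefficients in a group ring, so that the same identity also handles the shape of the region.

Besides textbook material, we quote only two classical facts about modular curves, stated in \S\ref{sec:7}. No step needs a computer.

\subsection{Contents}

Section \ref{sec:curves} translates the problem to the Eisenstein integers, and section \ref{sec:analytic} proves two standard counting lemmas. Theorem \ref{thm:twist} is proved in section \ref{sec:twist} and Theorem \ref{thm:main} in section \ref{sec:rational}, apart from the computability of the constants. Section \ref{sec:comp} evaluates the constants and settles that point.

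\section{Elliptic curves and isogenies}\label{sec:curves}

In this section, we parametrize the twist classes and find their heights.

\subsection{Height and defect}\label{sec:defect}

For $A,B\in\Q^\times$, define $H$ by \eqref{eq:H} and put
\begin{equation}\label{eq:e}
e_p:=p^{\lfloor\min(\ord_p(A)/2,\,\ord_p(B)/3)\rfloor},\qquad e:=\prod_p e_p,\qquad h:=\frac{H^{1/6}}{e}.
\end{equation}
In the terminology of \cite{MV}, $e$ is the \defi{twist minimality defect} and $h^6$ is the \defi{twist height}. The numbers $A_0:=A/e^2$ and $B_0:=B/e^3$ are integers, and no prime $p$ satisfies both $p^2\mid A_0$ and $p^3\mid B_0$. We have $h^6=H(A_0,B_0)\geq1$.

Suppose that $y^2=x^3+Ax+B$ is nonsingular. Since $j\neq0,1728$, the curves over $\Q$ with the same $j$-invariant are its quadratic twists \cite[\S X.5]{Silverman}. Up to isomorphism they are listed without repetition by
\[
y^2=x^3+c^2A_0x+c^3B_0,\qquad c\in\Z\text{ squarefree, of either sign}.
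\]
Each of these equations is minimal, and its height is $(|c|h)^6$.

\subsection{Isogenies of degree 7}\label{sec:7}

Define binary forms
\begin{gather*}
C:=a^2+13ab+49b^2,\qquad F:=a^2+5ab+b^2,\\
G:=a^4+14a^3b+63a^2b^2+70ab^3-7b^4,
\end{gather*}
and from now on let $A:=-3CF$ and $B:=2CG$. Expanding gives
\begin{equation}\label{eq:identity}
CF^3-G^2=1728ab^7.
\end{equation}
None of $C,F,G$ has a nontrivial rational zero: the first two have discriminants $-27$ and $21$, and the third is Eisenstein at $7$. So for $a,b\in\Q^\times$, identity \eqref{eq:identity} shows that $y^2=x^3+Ax+B$ is an elliptic curve with $j$-invariant $J(a/b)\neq0,1728$, where
\[
J(t):=\frac{(t^2+13t+49)(t^2+5t+1)^3}{t}.
\]

We use the following two facts.
\begin{enumerate}
\item[(i)] The coarse modular curve $Y_0(7)$ is isomorphic over $\Q$ to $\PP^1\smallsetminus\{0,\infty\}$, with its map to the $j$-line given by $J$. This goes back to Klein and Fricke; see Maier \cite{Maier}.
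\item[(ii)] No elliptic curve over $\Q$ has a cyclic isogeny of degree $49$ defined over $\Q$. See Ligozat \cite{Ligozat}, or the list of possible degrees in Kenku \cite{Kenku}.
\end{enumerate}

\begin{lemma}\label{lem:param}
An elliptic curve $E$ over $\Q$ admits a $7$-isogeny if and only if $j(E)=J(t)$ for some $t\in\Q^\times$. In that case $t$ is unique.
\end{lemma}

\begin{proof}
A $7$-isogeny gives such a $t$ by (i). Conversely, if $t$ exists then $j(E)\neq0,1728$, so the only geometric automorphisms of $E$ are $\pm1$. The points of $Y_0(7)$ above $j(E)$ then correspond bijectively, and compatibly with the Galois action, to the subgroups of $E$ of order $7$. Thus each rational $t$ gives a Galois-stable subgroup. Two distinct such subgroups $\Gamma,\Gamma'$ would give a cyclic isogeny $E/\Gamma\to E\to E/\Gamma'$ of degree $49$, contrary to (ii).
\end{proof}

Let $\omega:=(-1+\sqrt{-3})/2$, let $K:=\Q(\omega)$, and let $\calO:=\Z[\omega]$. The element $\theta:=8+3\omega$ has trace $13$ and norm $49$. We identify $(a,b)\in\R^2$ with $\alpha=a+b\theta\in\C$, so that
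\[
C(\alpha)=|\alpha|^2.
\]
Through the forms $A$ and $B$, we regard $H$ as a function on $\C$, homogeneous of degree $12$ under real scaling, and $e_p,h$ as functions on $K^\times$.

Call $\alpha\in\calO$ \defi{primitive} if no rational prime divides it. Each $t=a/b\in\PP^1(\Q)$ comes from exactly two primitive elements $\pm\alpha$, and only $t=0,\infty$ must be discarded. By Lemma \ref{lem:param} and \S\ref{sec:defect},
\begin{equation}\label{eq:P}
\Ntw(x^6)=\tfrac12P(x)+O(1),\qquad\text{where } P(x):=\#\{\alpha\text{ primitive}:h(\alpha)\leq x\}.
\end{equation}

\subsection{Factoring the height}

Let $S:=\calO\smallsetminus3\calO$. Fix a generator $\pi$ of each maximal ideal of $\calO$ not above $3$. Every $\alpha\in S$ factors uniquely as
\begin{equation}\label{eq:factor}
\alpha=\delta\prod_\pi\pi^{k_\pi},\qquad \delta\in\calO,\quad C(\delta)\in\{1,3\},
\end{equation}
and every such product lies in $S$. Primes $p\equiv2\pmod3$ are inert and primes $p\equiv1\pmod3$ split. So $\alpha$ is primitive exactly when no inert prime occurs in \eqref{eq:factor}, and at most one of the two primes above each split $p$ occurs. In particular $\theta$, being primitive of norm $49$, has a single prime factor $\pi_0$. Put
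\[
\nu_\pi(k):=\begin{cases}k-\lfloor k/3\rfloor,&\text{if }\pi\neq\pi_0;\\ k-\lfloor(k+1)/3\rfloor,&\text{if }\pi=\pi_0.\end{cases}
\]

For $\alpha\in S$, we write $h(\alpha)=n(\alpha)w(\alpha)$ with
\[
n(\alpha):=\frac{C(\alpha)}{\prod_{p\neq3}e_p(\alpha)},\qquad w(\alpha):=\frac{H(\alpha)^{1/6}}{C(\alpha)e_3(\alpha)}.
\]
Part (a) below is a form of \cite[Lemma 2.3.1]{MV} that includes the prime $7$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(a)] If $\alpha$ is primitive and factors as in \eqref{eq:factor}, then $n(\alpha)=C(\delta)\prod_\pi C(\pi)^{\nu_\pi(k_\pi)}$.
\item[(b)] There is a power $q\geq3$ of $3$ such that, for $\alpha\in S$, the value $e_3(\alpha)$ depends only on $\alpha$ modulo $q\calO$.
\item[(c)] The function $H$ is positive on $\C^\times$, and $w$ is bounded below on $S$ by some $w_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $p\neq3$. Since $\Z+\Z\theta$ has index $3$ in $\calO$, the coordinates $a,b$ are $p$-integral and not both divisible by $p$. Let $k:=\ord_p(C(\alpha))$. This equals $k_\pi$ if some $\pi$ above $p$ divides $\alpha$, and $0$ otherwise. Also $\pi_0\mid\alpha$ if and only if $7\mid a$. So we must show that $\ord_p(e_p)$ equals $\lfloor(k+1)/3\rfloor$ when $p=7$ and $7\mid a$, and equals $\lfloor k/3\rfloor$ in every other case.

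Suppose that $p=7$ and $7\mid a$. Then $F\equiv b^2\pmod 7$ and $G\equiv-7b^4\pmod{49}$, so $\ord_7(A)=k$ and $\ord_7(B)=k+1$. The claim follows, since $(k+1)/3\leq k/2$ for $k\geq2$ and both numbers lie in $[0,1)$ for $k\leq1$.

Now exclude that case. If $p\nmid CF$, then $k=0$ and $e_p=1$. This covers $p=2$, because $C\equiv F\equiv a^2+ab+b^2\equiv1\pmod2$. If $p\geq5$ divides $CF$, then $p\nmid G$. Indeed, otherwise \eqref{eq:identity} gives $p\mid b$ or $p\mid a$, and then $G$ is congruent to the unit $a^4$ or $-7b^4$, respectively. Hence $\ord_p(B)=k\leq\ord_p(A)$, and $\ord_p(e_p)=\lfloor k/3\rfloor$.

For (b), neither $-27$ nor $21$ is a square in $\Q_3$, so $A$ does not vanish on $\Q_3^2\smallsetminus\{0\}$. Formula \eqref{eq:e} therefore defines a locally constant function $e_3$ on this set. The $3$-adic closure of $S$ is a compact subset of it, and (b) follows. (We find in \S\ref{sec:local} that $q=9$ works.)

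For (c), if $H(\alpha)=0$ with $\alpha\neq0$, then $F=G=0$, so $ab=0$ by \eqref{eq:identity}. But then $F=a^2+b^2\neq0$, a contradiction. Thus $H^{1/6}/C$ is positive, continuous, and homogeneous of degree $0$ on $\C^\times$, so it has a positive minimum. Finally, $e_3$ is bounded on $S$ by (b).
\end{proof}

\section{Analytic ingredients}\label{sec:analytic}

In this section, we prove the two classical estimates that we need.

\subsection{The principle of Lipschitz}

Let $\calR:=\{\alpha\in\C:H(\alpha)\leq1\}$. Let $\tau_\infty$ be its area, normalized so that $\calO$ has covolume $1$. By Lemma \ref{lem:local}(c), $\calR$ is the compact region enclosed by the curve $u\mapsto H(u)^{-1/12}u$, for $|u|=1$. In particular $0<\tau_\infty<\infty$. This curve is Lipschitz, so it has finite length.

\begin{lemma}\label{lem:lipschitz}
Uniformly for $z\in\C^\times$ and $\rho\in\calO$,
\[
\#\bigl((\rho+q\calO)\cap z\calR\bigr)=\tau_\infty q^{-2}|z|^2+O(1+|z|).
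\]
\end{lemma}

\begin{proof}
Tile $\C$ by translates of a fundamental parallelogram for $q\calO$, one for each point of $\rho+q\calO$. The error is at most the number of tiles that meet the boundary of $z\calR$. That boundary can be cut into $O(1+|z|)$ arcs of length at most $1$, and each arc meets $O(1)$ tiles.
\end{proof}

\subsection{The hyperbola method}

Let $\gamma$ denote Euler's constant.

\begin{lemma}\label{lem:hyperbola}
Let $0<\sigma<1$, and let $1\leq h_1\leq h_2\leq\cdots$ be real numbers such that $U(x):=\#\{i:h_i\leq x\}=\lambda x+O(x^\sigma)$ for $x\geq1$. Put
\[
I:=\int_1^\infty\frac{U(u)-\lambda u}{u^2}\,\mathrm{d}u,\qquad\eta:=\frac1{2-\sigma}.
\]
Then for all $x>0$,
\[
W(x):=\sum_{m\geq1}U(x/m)=\lambda x\log x+(\lambda\gamma+I)x+O(x^\eta).
\]
\end{lemma}

\begin{proof}
For $x<1$ we have $W(x)=0$, and the main terms are $O(x^\eta)$ because $\eta<1$. For $x\geq1$, put $z:=x^\eta$ and $y:=x/z$, so that $x^\sigma y^{1-\sigma}=yz^\sigma=xz^{\sigma-1}=z$. Now $W(x)$ counts the pairs $(m,i)$ with $mh_i\leq x$, and each such pair has $m\leq y$ or $h_i\leq z$. Therefore
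\[
W(x)=\sum_{m\leq y}U(x/m)+\sum_{h_i\leq z}\lfloor x/h_i\rfloor-\lfloor y\rfloor U(z).
\]
The first sum is $\lambda x(\log y+\gamma)+O(z)$, and $\lfloor y\rfloor U(z)=\lambda x+O(z)$. By partial summation,
\[
\sum_{h_i\leq z}\frac1{h_i}=\frac{U(z)}z+\int_1^z\frac{U(u)}{u^2}\,\mathrm{d}u=\lambda+\lambda\log z+I+O(z^{\sigma-1}).
\]
So the second sum is $x(\lambda+\lambda\log z+I)+O(z)$. Combining the three terms proves the lemma.
\end{proof}

\section{Estimates for twist classes}\label{sec:twist}

In this section, we express $P(x)$ in terms of lattice point counts and deduce Theorem \ref{thm:twist}.

\subsection{Decomposition}

We use formal Dirichlet series with coefficients in the group ring $\Z[K^\times]$. Its elements are finite integer combinations of symbols $[\alpha]$, multiplied by the rule $[\alpha][\beta]=[\alpha\beta]$.

\begin{prop}\label{prop:key}
There are integers $g(\beta,m)$, indexed by $\beta\in\calO$ prime to $3$ and $m\geq1$, such that
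\begin{equation}\label{eq:key}
\sum_{\alpha\textup{ primitive}}[\alpha]\,n(\alpha)^{-s}=\Bigl(\sum_{\beta,m}g(\beta,m)[\beta]\,m^{-s}\Bigr)\Bigl(\sum_{\alpha\in S}[\alpha]\,C(\alpha)^{-s}\Bigr).
\end{equation}
They satisfy $\sum_{\beta,m}|g(\beta,m)|m^{-\sigma}<\infty$ for every $\sigma>1/2$, and $\tau:=\sum_{\beta,m}g(\beta,m)/m>0$.
\end{prop}

\begin{proof}
By \eqref{eq:factor} and Lemma \ref{lem:local}(a), both sums over $\alpha$ are Euler products. They have the same factor $\sum_\delta[\delta]C(\delta)^{-s}$ at $3$. So \eqref{eq:key} holds if we take $g(\beta,m)$ to be the coefficients of $\prod_{p\neq3}D_p$, where $D_p$ is the quotient of the two factors at $p$. For inert $p$, with chosen generator $\pi$, this is $D_p=1-[\pi]p^{-2s}$. For split $p$ it is
\begin{equation}\label{eq:Dp}
D_p=\Bigl(1+\sum_{\pi\mid p}\sum_{k\geq1}[\pi^k]\,p^{-\nu_\pi(k)s}\Bigr)\prod_{\pi\mid p}\bigl(1-[\pi]p^{-s}\bigr).
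\end{equation}

As $k=1,2,\dots$, the exponent $\nu_\pi(k)$ runs through
\begin{equation}\label{eq:nu}
1,2,2,3,4,4,\dots\quad(\pi\neq\pi_0),\qquad\qquad 1,1,2,3,3,4,\dots\quad(\pi=\pi_0).
\end{equation}
No value occurs more than twice. Hence, on expanding $D_p$, the coefficient of each $p^{-js}$ is a sum of at most $16$ terms $\pm[\beta]$, and the constant term is $1$. If $p\neq7$, the terms with $j=1$ cancel. Thus for $\sigma>1/2$,
\[
\sum_{\beta,m}\frac{|g(\beta,m)|}{m^\sigma}\leq\Bigl(1+16\sum_{j\geq1}7^{-j\sigma}\Bigr)\prod_{p\neq3,7}\Bigl(1+16\sum_{j\geq2}p^{-j\sigma}\Bigr)<\infty.
\]

By absolute convergence, $\tau=\prod_{p\neq3}\tau_p$, where $\tau_p$ is obtained from $D_p$ by setting $s=1$ and replacing each symbol $[\beta]$ by $1$. The formulas for $D_p$ show that $\tau_p>0$, and we have just seen that $\tau_p=1+O(p^{-2})$. So $\tau>0$.
\end{proof}

On each side of \eqref{eq:key}, add up the coefficients of $[\xi]\,r^{-s}$ over all $\xi\in S$ and $r\geq1$ with $r\,w(\xi)\leq x$. These are finite sums, since $r\leq x/w_0$. The left side gives $P(x)$. On the right we have $\xi=\beta\alpha$ and $r=mC(\alpha)$. Therefore
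\begin{equation}\label{eq:decomp}
P(x)=\sum_{\beta,m}g(\beta,m)L_\beta(x/m),\qquad\text{where }L_\beta(y):=\#\{\alpha\in S:C(\alpha)w(\beta\alpha)\leq y\}.
\end{equation}

\subsection{Asymptotic estimates}

Put $\tau_3:=q^{-2}\sum_\rho e_3(\rho)>0$, where $\rho$ runs over representatives for the classes modulo $q\calO$ that make up $S$.

\begin{lemma}\label{lem:L}
Let $1/2\leq\sigma\leq1$. Uniformly for $\beta\in\calO$ prime to $3$ and for all $y>0$,
\[
L_\beta(y)=\tau_\infty\tau_3\,y+O(y^\sigma).
\]
\end{lemma}

\begin{proof}
If $y<w_0$, then $L_\beta(y)=0$ and $y=O(y^\sigma)$. So let $y\geq w_0$. For $\alpha\in\rho+q\calO$, the inequality defining $L_\beta(y)$ reads $H(\beta\alpha)^{1/6}\leq|\beta|^2e_3(\beta\rho)y$. By homogeneity, it says that
\[
\alpha\in z\calR,\qquad\text{where } z:=\frac{|\beta|}{\beta}\sqrt{e_3(\beta\rho)y}.
\]
By Lemma \ref{lem:lipschitz}, this class contributes $\tau_\infty q^{-2}e_3(\beta\rho)y+O(y^{1/2})$. Multiplication by $\beta$ permutes the classes, so summing over $\rho$ gives the result.
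\end{proof}

\begin{theorem}\label{thm:twist2}
Let $\lambda:=\frac12\tau_\infty\tau_3\tau>0$. For $1/2<\sigma<1$ and $x\geq1$,
\[
\Ntw(x^6)=\lambda x+O_\sigma(x^\sigma).
\]
\end{theorem}

\begin{proof}
Insert Lemma \ref{lem:L} into \eqref{eq:decomp} and apply Proposition \ref{prop:key}:
\[
P(x)=\tau_\infty\tau_3\,x\sum_{\beta,m}\frac{g(\beta,m)}m+O\Bigl(x^\sigma\sum_{\beta,m}\frac{|g(\beta,m)|}{m^\sigma}\Bigr)=2\lambda x+O_\sigma(x^\sigma).
\]
Now use \eqref{eq:P}.
\end{proof}

Taking $x=X^{1/6}$ gives Theorem \ref{thm:twist}, with $c_1$ as in \eqref{eq:constants} below.

\section{Estimates for rational isomorphism classes}\label{sec:rational}

In this section, we sum over quadratic twists.

\subsection{Setup}

List the values of $h$ on the twist classes with a $7$-isogeny, with multiplicity, as $h_1\leq h_2\leq\cdots$. Their counting function is $U(x)=\Ntw(x^6)$. By Theorem \ref{thm:twist2}, Lemma \ref{lem:hyperbola} applies for every $\sigma\in(1/2,1)$, that is, for every $\eta\in(2/3,1)$. Let $W$ and $I$ be as in that lemma. From \S\ref{sec:defect} and the identity $\mu(c)^2=\sum_{d^2\mid c}\mu(d)$, we obtain
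\begin{equation}\label{eq:NW}
N(x^6)=2\sum_{c\geq1}\mu(c)^2\,U(x/c)=2\sum_{d\geq1}\mu(d)\,W(x/d^2).
\end{equation}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:hyperbola} holds for all positive arguments, so we may use it in every term of \eqref{eq:NW}. Since $\sum_d d^{-2\eta}$ converges,
\[
N(x^6)=2x\sum_{d\geq1}\frac{\mu(d)}{d^2}\bigl(\lambda\log x-2\lambda\log d+\lambda\gamma+I\bigr)+O_\eta(x^\eta).
\]
We have $\sum_d\mu(d)d^{-2}=1/\zeta(2)$ and $\sum_d\mu(d)d^{-2}\log d=\zeta'(2)/\zeta(2)^2$. Taking $x=X^{1/6}$ and $\eta$ close to $2/3$ gives the asserted formula, with
\begin{equation}\label{eq:constants}
c_1=\frac{\lambda}{3\zeta(2)},\qquad c_2=\frac2{\zeta(2)}\left(I+\lambda\gamma-2\lambda\frac{\zeta'(2)}{\zeta(2)}\right).
\end{equation}
We check in \S\ref{sec:constants} that $\lambda$ and $I$ are effectively computable.
\end{proof}

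\section{Computations}\label{sec:comp}

In this section, we evaluate the local factors by hand and compare our constants with those of Molnar--Voight.

\subsection{Computing local factors}\label{sec:local}

We start at $3$. Let $a,b\in\Z_3$ be not both divisible by $3$. If $3\mid ab$, then $C$ and $F$ are units and $e_3=1$. Otherwise we may scale so that $b=1$, and there are two cases.
\begin{itemize}
\item If $a=-1+3r$, then $C$ is a unit, $F\equiv-3\pmod9$, and $G\equiv0\pmod{27}$. So $e_3=3$.
\item If $a=7+3r$, then $F$ is a unit, $C=9(r^2+9r+21)$, and $G\equiv-3r\pmod{27}$. So $e_3=9$ if $9\mid r$, and $e_3=3$ if not.
\end{itemize}
An element $\alpha=u+v\omega$ of $S$ has coordinates $(a,b)=(u-8v/3,\,v/3)$. We apply the above to $\alpha$ when $3\mid v$, and to $3\alpha$ when $3\nmid v$, using $e_3(3\alpha)=9e_3(\alpha)$. The outcome is as follows.
\[
\begin{array}{l|c|c}
\text{condition}&e_3(\alpha)&\text{classes modulo }9\calO\\ \hline
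3\mid v,\quad v\equiv3u\pmod9&3&6\\
3\mid v,\quad v\not\equiv3u\pmod9&1&12\\
3\nmid v,\quad u\equiv5v\pmod9&1&6\\
3\nmid v,\quad u\not\equiv5v\pmod9&1/3&48
\end{array}
\]
Thus we may take $q=9$, and $\tau_3=52/81=(1-3^{-2})\cdot13/18$.

For the two sequences in \eqref{eq:nu}, the sum $\sum_{k\geq1}p^{-\nu_\pi(k)}$ equals $(p+2)/(p^2-1)$ and $(2p+1)/(p^2-1)$, respectively. The formulas for $D_p$ now give
\[
\frac{\tau_p}{1-p^{-2}}=\begin{cases}1,&\text{if }p\equiv2\pmod3;\\ 9/8,&\text{if }p=7;\\ 1+2/(p+1)^2,&\text{if }p\equiv1\pmod3\text{ and }p>7.\end{cases}
\]
Finally, $\calO$ has covolume $1/3$ for the measure $\mathrm{d}a\,\mathrm{d}b$. Substituting $a=tb$ gives $\tau_\infty=3\int_{-\infty}^\infty H(t+\theta)^{-1/6}\,\mathrm{d}t$.

\subsection{Computing constants}\label{sec:constants}

Multiplying the local factors, we find
\begin{equation}\label{eq:lambda}
\lambda=\frac{39}{32\,\zeta(2)}\left(\int_{-\infty}^\infty\frac{\mathrm{d}t}{H(t+\theta)^{1/6}}\right)\prod_{\substack{p\equiv1\ (\mathrm{mod}\ 3)\\p>7}}\left(1+\frac2{(p+1)^2}\right).
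\end{equation}
With $q=9$, every implied constant in this paper is effective. Truncating the product at $p\leq Y$ causes an error $O(1/Y)$. Lemma \ref{lem:lipschitz}, with $z=Y$ a positive integer, gives $\tau_\infty$ to within $O(1/Y)$ by a finite count. So $\lambda$ is effectively computable.

The step function $U$ can be found on $[1,Y]$ by listing the minimal equations of height at most $Y^6$ and testing whether $J(t)=j(E)$ has a rational root. By Theorem \ref{thm:twist2} with $\sigma=3/4$, truncating the integral $I$ at $Y$ causes an error $O(Y^{-1/4})$. So $I$ is effectively computable, and hence so are $c_1$ and $c_2$. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}\label{rmk:compare}
Molnar--Voight express their constants through an Euler product $Q$, an area $R$, and a number $\ell_0$. The substitution $(a,b)\mapsto(-49b,\,a+7b)$ turns our $A$ and $B$ into $7^2$ and $-7^3$ times theirs, so the integral in \eqref{eq:lambda} is $14R$. Their $Q$ is $273/16$ times the product in \eqref{eq:lambda}. (Its factor $1+2/(p+1)^2$ appears in some displays of \cite{MV} as $1+2/(p^2+1)$.) Thus $\lambda=QR/\zeta(2)$. Also
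\[
\ell_0=\lambda\gamma+\int_1^\infty\frac{U(u)-\lambda\lfloor u\rfloor}{u^2}\,\mathrm{d}u=I+\lambda,
\]
because $\int_1^\infty(u-\lfloor u\rfloor)u^{-2}\,\mathrm{d}u=1-\gamma$. So \eqref{eq:constants} agrees with the formulas of \cite[\S 5.2]{MV}. The numerical estimates reported in \cite[\S 6]{MV} are $c_1\approx0.092855$ and $c_2\approx-0.164$.
\end{remark}

\end{document}
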